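\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the finiteness principle\\ for the Whitney extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
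\maketitle

\begin{abstract}
We give a short and elementary proof of the Brudnyi--Shvartsman--Fefferman finiteness principle for $C^{m-1,1}(\R^n)$. We keep Fefferman's stopping time scheme, but reduce the mechanism that drives his induction to one lemma, proved by maximizing a weighted determinant and applying Cramer's rule. The constants obtained are at most exponential in a power of the dimension of the jet space.
\end{abstract}

\section{Introduction}

Let $E\subset\R^n$ and $f:E\to\R$. Whitney's extension problem is to decide, from the values of $f$, whether $f$ is the restriction of a function with a given degree of smoothness. Whitney solved it for $C^m(\R)$ by means of divided differences \cite{W}. Glaeser \cite{G} treated $C^1(\R^n)$, Bierstone, Milman and Paw{\l}ucki \cite{BMP} studied subanalytic sets, and Fefferman \cite{F3} solved the problem for $C^m(\R^n)$.

Behind Fefferman's solution is a quantitative theorem about $C^{m-1,1}(\R^n)$, the space of $C^{m-1}$ functions with finite seminorm
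\[
\|F\|_{C^{m-1,1}(\R^n)}=\sup_{x\ne y}\frac{1}{|x-y|}\Bigl(\sum_{|\alpha|=m-1}\bigl(\partial^\alpha F(x)-\partial^\alpha F(y)\bigr)^2\Bigr)^{1/2}.
\]
It was proved for $m=2$ by Shvartsman \cite{S1}, conjectured in general by Brudnyi and Shvartsman \cite{BS}, and established by Fefferman \cite{F1}.

\begin{theorem}[The finiteness principle]\label{thm}
Given $m,n\ge1$, there are constants $k^\#$ and $C^\#$ with the following property. Let $E\subset\R^n$, $f:E\to\R$ and $M>0$. Assume that each $S\subset E$ with at most $k^\#$ points admits a function $F^S\in C^{m-1,1}(\R^n)$ such that $F^S=f$ on $S$ and $\|F^S\|_{C^{m-1,1}(\R^n)}\le M$. Then $f$ has an extension $F\in C^{m-1,1}(\R^n)$ with $\|F\|_{C^{m-1,1}(\R^n)}\le C^\#M$.
\end{theorem}

The proofs known to us share one plan. A local extension problem is given a label, it is cut by a stopping time into problems with better labels, and the solutions of these are glued. The difficulty is to show that a label improves at every scale at which the local solutions might be incompatible. In \cite{F1}, and in the later forms of that argument \cite{F2,FK,FIL,FI}, labels are sets of multiindices in a lexicographic order, and this step takes a series of lemmas on rescaling and relabeling bases of polynomials. Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK} use the ``complexity'' of $E$ instead. They find transverse subspaces by compactness, bound the complexity by semialgebraic geometry, and prove compatibility by a further argument with keystone balls. Carruth, Frei-Pearson and Israel \cite{CFI} made that approach effective.

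In this note all of that work is done by Lemma \ref{dich}. To each set $\cA$ of monomials we attach a determinant $\Delta(\cA)$, whose dependence on the scale $\delta$ is a factor $\delta^{w(\cA)}$, with $w(\cA)$ an integer. While the determinant of the current label is comparable to the largest one, the local solutions are compatible. A set that overtakes it at a smaller scale must have smaller $w$. By maximizing $\Delta(\cA)$ times a factor that breaks ties, we obtain a new label from such a set directly by Cramer's rule. The induction is then on the integer $w$, and the notion of label is the same, with the same constant, at every step. The only outside results we use are Taylor's theorem, Helly's theorem and the Arzel\`a--Ascoli theorem.

Much of the setting is borrowed. The sets $\Gamma_\ell$ and $\sigma_\ell$, the use of Helly's theorem, Whitney convexity and the plan of the induction are due to Fefferman \cite{F1,F2}; our induction step is closest to that of Fefferman, Israel and Luli \cite{FIL}. Rescaling the coordinates unequally and then passing to a monotonic set are also Fefferman's ideas. The notation and the language of transversality to an invariant subspace follow \cite{CFIK}, and our integer $w$ is similar in purpose to the complexity estimated in \cite{CFI}. Combining a maximal determinant with Cramer's rule is the classical construction of an Auerbach basis. What we believe to be new is the extremal problem in Lemma \ref{dich} and its use to run the whole induction.

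Put $D=\binom{m+n-1}{n}$ and $W=\binom{m+n}{n+1}\le mD$. The proof gives $k^\#=(D+1)^{2W+3}$ and, for $m\ge2$, $C^\#\le\exp(\gamma D^k)$ with absolute constants $\gamma,k$. Such a bound on $C^\#$ was conjectured in \cite{CFIK} and first proved in \cite{CFI}. We do not try to optimize $k^\#$, which can be lowered to $2^D$ \cite{BM,S2}.

Below, $C$ and $C'$ stand for constants that depend only on $m$ and $n$ and may change at each occurrence.

\section{Notation and preliminary lemmas}

Balls $B(x,r)$ are open, and $\lambda B$ is the concentric dilate of $B$. We work with the seminorms
\[
\|F\|_U=\max_{|\alpha|=m}\|\partial^\alpha F\|_{L^\infty(U)},\qquad \|F\|=\|F\|_{\R^n}.
\]
Since $\|F\|\le\|F\|_{C^{m-1,1}(\R^n)}\le\sqrt{nD}\,\|F\|$, it is enough to prove Theorem \ref{thm} for $\|\cdot\|$. The functions $F$, $G$, $\varphi$ below, with or without indices, belong to $C^{m-1,1}(\R^n)$.

Let $\cM=\{\alpha\in\Z_{\ge0}^n:|\alpha|\le m-1\}$ and $\cP=\spn\{z^\alpha:\alpha\in\cM\}$, so that $\dim\cP=\#\cM=D$. Let $J_xF\in\cP$ be the Taylor polynomial of $F$ at $x$. For $x\in\R^n$ and $\delta>0$ put
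\[
e^{x,\delta}_\alpha(z)=\delta^{m-|\alpha|}(z-x)^\alpha,\qquad
\cB_{x,\delta}=\conv\{\pm e^{x,\delta}_\alpha:\alpha\in\cM\}.
\]
The definition, the binomial theorem and Taylor's theorem give, respectively,
\begin{align}
(\delta/\rho)\,\cB_{x,\rho}\subset\cB_{x,\delta}&\subset(\delta/\rho)^m\,\cB_{x,\rho}&&(0<\rho\le\delta),\label{scale}\\
\cB_{y,\delta}&\subset2^m\,\cB_{x,\delta}&&(|x-y|\le\delta),\label{shift}\\
J_xF-J_yF&\in C_T\|F\|\,\cB_{x,\delta}&&(|x-y|\le\delta),\label{taylor}
\end{align}
where $C_T=C_T(m,n)\ge1$. We often use \eqref{scale} and \eqref{shift} without comment.

Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. For $B=B(x,\delta)$ let $\chi_B(z)=\chi((z-x)/\delta)$.

\begin{lemma}\label{leib}
Let $B=B(x,\delta)$ and $\theta\in C_c^\infty(B)$, with $|\partial^\alpha\theta|\le A\delta^{-|\alpha|}$ for $|\alpha|\le m$. If $\|\varphi\|_B\le M$ and $J_x\varphi\in M\cB_{x,\delta}$, then $\|\theta\varphi\|\le CAM$.
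\end{lemma}

\begin{proof}
By Taylor's theorem, $|\partial^\alpha\varphi|\le CM\delta^{m-|\alpha|}$ a.e.\ on $B$ for $|\alpha|\le m$. Apply the Leibniz rule.
\end{proof}

We also need an absorption principle. If $K\subset\cP$ is bounded, and $T\subset\cP$ is closed, convex and contains $0$, then
\begin{equation}\label{absorb}
K\subset T+\tfrac12K\quad\Longrightarrow\quad K\subset2T.
\end{equation}
Indeed, iteration gives $K\subset2T+2^{-j}K$ for every $j$.

\subsection{Jets of interpolants}

Unless stated otherwise, $E\subset\R^n$ is finite. For $f:E\to\R$, $S\subset E$ and $\ell\in\Z_{\ge0}$ define
\begin{gather*}
\Gamma_S(x,f,M)=\{J_xF:\ F=f\text{ on }S,\ \|F\|\le M\},\\
\Gamma_\ell(x,f,M)=\bigcap_{S\subset E,\ \#S\le(D+1)^\ell}\Gamma_S(x,f,M),\qquad \sigma_\ell(x)=\Gamma_\ell(x,0,1).
\end{gather*}
These sets are convex, and they are closed by the Arzel\`a--Ascoli theorem. They shrink as $\ell$ grows, and $\sigma_\ell(x)$ is symmetric and contains $0$. Adding and subtracting interpolants, we get
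\begin{equation}\label{gs}
\begin{aligned}
\Gamma_\ell(x,f,M)+M'\sigma_\ell(x)&\subset\Gamma_\ell(x,f,M+M'),\\
\Gamma_\ell(x,f,M)-\Gamma_\ell(x,f,M)&\subset2M\sigma_\ell(x).
\end{aligned}
\end{equation}

\begin{lemma}\label{helly}
{\rm(a)} If $\Gamma_S(x,f,M)\ne\emptyset$ whenever $\#S\le(D+1)^{\ell+1}$, then $\Gamma_\ell(x,f,M)\ne\emptyset$.

{\rm(b)} If $\ell\ge1$ and $|x-y|\le\delta$, then $\Gamma_\ell(x,f,M)\subset\Gamma_{\ell-1}(y,f,M)+C_TM\cB_{x,\delta}$.
\end{lemma}

\begin{proof}
Helly's theorem says that finitely many convex subsets of $\cP$ have a common point if every $D+1$ of them do. Since $\Gamma_{S_0\cup\dots\cup S_D}\subset\Gamma_{S_0}\cap\dots\cap\Gamma_{S_D}$, this gives (a).

For (b), fix $P\in\Gamma_\ell(x,f,M)$ and consider the convex sets
\[
\cK(S)=\{J_yF:\ F=f\text{ on }S,\ \|F\|\le M,\ J_xF=P\}.
\]
They are nonempty for $\#S\le(D+1)^\ell$. By the same argument, those with $\#S\le(D+1)^{\ell-1}$ have a common point $Q$. Then $Q\in\Gamma_{\ell-1}(y,f,M)$, and $P-Q\in C_TM\cB_{x,\delta}$ by \eqref{taylor}.
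\end{proof}

\begin{lemma}[Whitney convexity]\label{wc}
If $P\in\sigma_\ell(x)\cap\cB_{x,\delta}$ and $\gamma\in\cM$, then
\[
J_x\bigl[\delta^{-|\gamma|}(z-x)^\gamma P\bigr]\in C\sigma_\ell(x).
\]
\end{lemma}

\begin{proof}
Let $\theta=\delta^{-|\gamma|}(z-x)^\gamma\chi_{B(x,\delta)}$. Given $S\subset E$ with $\#S\le(D+1)^\ell$, choose $\varphi$ vanishing on $S$ with $\|\varphi\|\le1$ and $J_x\varphi=P$. Then $\theta\varphi$ vanishes on $S$ and has the required jet at $x$, and $\|\theta\varphi\|\le C$ by Lemma \ref{leib}.
\end{proof}

\subsection{Gluing}

The next lemma is Whitney's partition of unity argument, written for a slowly varying radius as in \cite[Section 1.4]{H}. Let $U$ be a ball with center $x_0$, let $r:U\to(0,\infty)$ be $\frac13$-Lipschitz with $\inf r>0$, and write $B_y=B(y,r(y))$. If $B_y$ meets $B_{y'}$, then $|r(y)-r(y')|\le\frac13(r(y)+r(y'))$, and so
\begin{equation}\label{slow}
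\tfrac12r(y)\le r(y')\le2r(y),\qquad|y-y'|<3r(y).
\end{equation}

\begin{lemma}[Gluing lemma]\label{glue}
Suppose that functions $F_y$ $(y\in U)$, with jets $P_y=J_yF_y$, satisfy:
\begin{itemize}
\item $\|F_y\|\le M$, and $F_y=f$ on $E\cap B_y$;
\item $P_y-P_{y'}\in M\cB_{y,r(y)}$ whenever $B_y$ meets $B_{y'}$.
\end{itemize}
Then there is a function $F$ with $\|F\|\le CM$, $F=f$ on $E\cap\frac12U$, and $J_{x_0}F=P_{x_0}$.
\end{lemma}

\begin{proof}
Choose a maximal family $y_1=x_0,y_2,\dots,y_N\in U$ such that the balls $\frac16B_{y_i}$ are disjoint; it is finite because $\inf r>0$. Write $B_i,r_i,F_i$ for $B_{y_i},r(y_i),F_{y_i}$. By maximality and \eqref{slow}, the balls $\frac12B_i$ cover $U$. By \eqref{slow} and a comparison of volumes, each $B_i$ meets at most $37^n$ of the $B_j$. Hence the functions
\[
\theta_i=\chi_{B_i}\prod_{j<i}(1-\chi_{B_j})\in C_c^\infty(B_i)
\]
satisfy $|\partial^\alpha\theta_i|\le Cr_i^{-|\alpha|}$ for $|\alpha|\le m$. Their sum $1-\prod_j(1-\chi_{B_j})$ equals $1$ on $U$.

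Let $G=\sum_j\theta_jF_j$. Then $G=f$ on $E\cap U$, and $G=F_1$ near $x_0$. On $U\cap B_i$ we have
\[
G=F_i+\sum_{j:\,B_j\cap B_i\ne\emptyset}\theta_j(F_j-F_i).
\]
For each such $j$, the hypothesis, \eqref{taylor} and \eqref{slow} give
\[
J_{y_j}(F_j-F_i)=(P_{y_j}-P_{y_i})+(J_{y_i}F_i-J_{y_j}F_i)\in CM\cB_{y_j,r_j},
\]
so $\|\theta_j(F_j-F_i)\|\le CM$ by Lemma \ref{leib}. Thus $\|G\|_U\le CM$. By Lemma \ref{leib} again, the function $F=P_{x_0}+\chi_U(G-P_{x_0})$ has the required properties.
\end{proof}

\section{Transversality}

A set $\cL\subset\cM$ is a \emph{lower set} if $\alpha\in\cL$ and $\beta\le\alpha$ (coordinatewise) imply $\beta\in\cL$. For a lower set, the binomial theorem shows that the subspace
\[
V_\cL=\spn\{e^{x,\delta}_\alpha:\alpha\in\cL\}
\]
does not depend on $x$ or $\delta$. The \emph{weight} of an arbitrary set $\cA\subset\cM$ is the integer
\[
w(\cA)=\sum_{\alpha\in\cA}(m-|\alpha|),\qquad0\le w(\cA)\le w(\cM)=W.
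\]

\begin{definition}\label{supp}
Let $\sigma\subset\cP$ be a symmetric convex set and $R\ge1$. A lower set $\cL$ is an \emph{$(x,\delta,R)$-supplement} of $\sigma$ if
\[
\cB_{x,\delta}\subset R\bigl(\sigma+(\cB_{x,\delta}\cap V_\cL)\bigr).
\]
\end{definition}

Up to constants, this is one of the two conditions that define transversality in \cite{CFIK}. Alternative (i) below plays the part of the other. The lemma says that it can fail only at scales where there is a lighter supplement.

\begin{lemma}[Dichotomy lemma]\label{dich}
There is a constant $R_0=R_0(m,n)\ge1$ with the following property. Let $\cL$ be an $(x,1,R)$-supplement of $\sigma=\sigma_\ell(x)$, and let $0<\delta\le1$. Then at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $V_\cL\cap\cB_{x,1}\cap(\sigma+\cB_{x,\delta})\subset CR^D\,\cB_{x,\delta}$;
\item[\rm(ii)] $\sigma$ has an $(x,\delta,R_0)$-supplement $\cL'$ with $w(\cL')<w(\cL)$.
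\end{enumerate}
\end{lemma}

\begin{proof}
Write $e_\alpha=e_\alpha^{x,\delta}$, and let $\Omega=\sigma\cap2\cB_{x,1}$, a compact set. Determinants of $D$-tuples in $\cP$ are computed in the basis $(e^{x,1}_\alpha)$. For $\cA\subset\cM$, let $\Delta(\cA)$ be the maximum of $|\det|$ over all tuples that consist of the $e_\alpha$, $\alpha\in\cA$, and $D-\#\cA$ elements of $\Omega$. By Hadamard's inequality,
\begin{equation}\label{had}
\Delta(\cA)\le2^D\delta^{w(\cA)}.
\end{equation}
Put $\mu=2D$ and $s(\cA)=\sum_{\alpha\in\cA}\alpha\in\Z_{\ge0}^n$. \emph{Fix a set $\cA\subset\cM$ that maximizes}
\begin{equation}\label{extremal}
\mu^{\,s(\cA)\cdot s(\cA)}\,\Delta(\cA),
\end{equation}
where the dot is the Euclidean inner product. The first factor lies between $1$ and $\mu^{(mD)^2}$, and $\Delta(\cA)>0$ because $\Delta(\cM)>0$.

\medskip
\noindent\emph{Case 1: $w(\cA)\ge w(\cL)$.} We prove (i). By maximality and \eqref{had},
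\begin{equation}\label{all}
\Delta(\cA')\le C\Delta(\cA)\le C'\delta^{w(\cL)}\qquad\text{for every }\cA'\subset\cM.
\end{equation}
For each $\alpha\in\cM\setminus\cL$, the hypothesis provides $u_\alpha\in\sigma$ with $u_\alpha-R^{-1}e^{x,1}_\alpha\in\cB_{x,1}\cap V_\cL$. In particular, $u_\alpha\in\Omega$. Let $P=\sum_{\beta\in\cL}c_\beta e_\beta$ belong to the left side of (i). Since $P\in\cB_{x,1}$ and $\cB_{x,\delta}\subset\cB_{x,1}$, we have $P\in\Omega+\cB_{x,\delta}$. For $\gamma\in\cL$, the tuple
\[
(u_\alpha)_{\alpha\notin\cL},\quad(e_\beta)_{\beta\in\cL\setminus\{\gamma\}},\quad P
\]
has a block triangular matrix, with $|\det|=R^{\#\cL-D}|c_\gamma|\,\delta^{w(\cL)}$. On the other hand, $P$ is an element of $\Omega$ plus a convex combination of the $\pm e_\beta$, $\beta\in\cM$. By linearity in the last entry, $|\det|\le2\max_{\cA'}\Delta(\cA')$. Now \eqref{all} gives $|c_\gamma|\le CR^D$ for every $\gamma\in\cL$, which proves (i).

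\medskip
\noindent\emph{Case 2: $w(\cA)<w(\cL)$.} We prove (ii). Write $s=s(\cA)$ and put
\[
b_\alpha=\mu^{2s\cdot\alpha}e_\alpha,\qquad\cB^*=\conv\{\pm b_\alpha:\alpha\in\cM\},
\]
so that $\cB_{x,\delta}\subset\cB^*\subset C\cB_{x,\delta}$. Let the elements $p_i\in\Omega$ attain the maximum $\Delta(\cA)$. Together with the $b_\beta$, $\beta\in\cA$, they form a basis of $\cP$. For $\alpha\in\cM\setminus\cA$, expand
\[
b_\alpha=\sum_ia_ip_i+\sum_{\beta\in\cA}c_\beta b_\beta.
\]
Cramer's rule and the maximality of \eqref{extremal} give
\begin{align*}
|a_i|&\le\mu^{2s\cdot\alpha}\,\frac{\Delta(\cA\cup\{\alpha\})}{\Delta(\cA)}\le\mu^{-\alpha\cdot\alpha}\le1,\\
|c_\beta|&\le\mu^{2s\cdot(\alpha-\beta)}\,\frac{\Delta\bigl((\cA\cup\{\alpha\})\setminus\{\beta\}\bigr)}{\Delta(\cA)}\le\mu^{-(\alpha-\beta)\cdot(\alpha-\beta)}\le\frac1{2D}.
\end{align*}
Here we used $s\cdot s-(s+v)\cdot(s+v)=-2s\cdot v-v\cdot v$, with $v=\alpha$ and with $v=\alpha-\beta\ne0$. Thus $b_\alpha=p+q$ with $p\in D\sigma$ and $q\in\frac12\cB^*$. Since $p=b_\alpha-q\in\frac32\cB^*$, in fact $p\in C(\sigma\cap\cB_{x,\delta})$.

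For $\gamma\in\cM$, the linear map
\[
P\longmapsto\mu^{2s\cdot\gamma}J_x\bigl[\delta^{-|\gamma|}(z-x)^\gamma P\bigr]
\]
sends $b_\beta$ to $b_{\beta+\gamma}$ if $\beta+\gamma\in\cM$, and to $0$ otherwise. So it maps $\cB^*$ into itself, and by Lemma \ref{wc} it maps $p$ into $C\sigma$. Therefore
\begin{equation}\label{up}
b_{\alpha+\gamma}\in C\sigma+\tfrac12\cB^*\qquad\text{whenever }\alpha\in\cM\setminus\cA\text{ and }\alpha+\gamma\in\cM.
\end{equation}
Let $\cL'$ consist of the elements of $\cM$ that are not of this form $\alpha+\gamma$. It is a lower set contained in $\cA$, so $w(\cL')<w(\cL)$. Each $b_\beta$ either lies in $\cB^*\cap V_{\cL'}$ or is covered by \eqref{up}. Hence, by convexity and symmetry,
\[
\cB^*\subset C\sigma+(\cB^*\cap V_{\cL'})+\tfrac12\cB^*.
\]
We absorb the last term by \eqref{absorb} and recall that $\cB_{x,\delta}\subset\cB^*\subset C\cB_{x,\delta}$. This shows that $\cL'$ is an $(x,\delta,R_0)$-supplement of $\sigma$, with $R_0$ depending only on $m$ and $n$.
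\end{proof}

\section{The Local Main Lemma}

Let $R_0$ be as in Lemma \ref{dich}, and set $\epsilon=1/(4C_TR_0)\le\frac14$.

\begin{lemma}[Local Main Lemma]\label{lml}
There is a constant $C_1=C_1(m,n)\ge1$ with the following property. Let $K\ge-1$ be an integer, $\ell=2K+2$, and $E\subset\R^n$ a finite set. If $\sigma_\ell(x_0)$ has an $(x_0,\delta_0,R_0)$-supplement of weight at most $K$, then for all $f:E\to\R$ and $M>0$,
\[
\Gamma_\ell(x_0,f,M)\subset\Gamma_{E\cap B(x_0,\epsilon\delta_0)}(x_0,f,C_1^{K+1}M).
\]
\end{lemma}

The proof is given in section \ref{ind}. We first deduce the theorem.

\subsection{Proof of Theorem \ref{thm}}

Take $K=W$, $\ell=2W+2$, $k^\#=(D+1)^{\ell+1}$ and $C^\#=C_1^{W+1}$.

Suppose that $E$ is finite, and choose $\delta_0$ with $E\subset B(0,\epsilon\delta_0)$. Since $V_\cM=\cP$, the set $\cM$ is a $(0,\delta_0,R_0)$-supplement of $\sigma_\ell(0)$, of weight $W$. By Lemma \ref{helly}(a), $\Gamma_\ell(0,f,M)\ne\emptyset$. By Lemma \ref{lml}, $\Gamma_E(0,f,C^\#M)\ne\emptyset$, which is the conclusion of the theorem.

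Now let $E$ be arbitrary. Let $N=\{P\in\cP:P|_E=0\}$ and write $\cP=N\oplus N'$. Choose a finite set $E_0\subset E$ such that $P\mapsto P|_{E_0}$ is injective on $N'$, and put
\[
\cF=\{F:\ \|F\|\le C^\#M,\ F=f\text{ on }E_0,\ J_0F\in N'\}.
\]
By Taylor's theorem, the values of $J_0F$ on $E_0$ are bounded uniformly over $F\in\cF$. Hence so is $J_0F$ itself, and $\cF$ is compact in $C^{m-1}_{\rm loc}(\R^n)$ by the Arzel\`a--Ascoli theorem. For finite $S$ with $E_0\subset S\subset E$, the closed set $\{F\in\cF:F=f\text{ on }S\}$ is nonempty: apply the finite case to $S$ and subtract an element of $N$. These sets have the finite intersection property, and any function common to all of them is the desired extension.\qed

\begin{rem}
Theorem 1.2 of \cite{CFIK} states the principle for finite $E$ with the constants $2^{\lambda_1\cC(E)}$ and $2^{\lambda_2\cC(E)}$. Here $\cC(E)$ is the complexity defined in that paper, and $\lambda_1,\lambda_2$ depend only on $m,n$. This form also follows from Theorem \ref{thm}, by taking $\lambda_1,\lambda_2$ large, because the case $\#E\le1$ is trivial and otherwise $\cC(E)\ge1$. To check the last point, in the terminology of \cite{CFIK}, take $x\notin E$ very close to $E$. The threshold in the definition of $\cC(E)$ is chosen so that $\sigma(x)$ is transverse, at scale $\diam E$, to some dilation-invariant subspace $V$. The elements of $\sigma(x)$ nearly vanish at a point of $E$, so $V\ne0$. But $\sigma(x)$ is a neighborhood of $0$, so transversality to $V$, with any fixed constant, fails at small scales. Thus $\cC(E)\ge1$.
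\end{rem}

\section{The Main Induction Argument}\label{ind}

We prove Lemma \ref{lml} by induction on $K$. It is vacuous for $K=-1$. Let $K\ge0$, and assume the lemma for $K-1$, that is, with $\ell-2$ in place of $\ell$ and with the constant $C_{\rm old}=C_1^K$. The constants $C,C'$ below do not depend on $K$ or $C_1$.

The substitution $F\mapsto\delta_0^{-m}F(x_0+\delta_0\,\cdot)$ preserves the seminorm and each $V_\cL$, and it carries $\cB_{x_0,\delta_0}$ onto $\cB:=\cB_{0,1}$. After this change, and after dividing $f$ by $M$, we may assume that $x_0=0$, $\delta_0=1$ and $M=1$. Let $\cL$ be the given supplement, and put $V=V_\cL$ and $U=B(0,2\epsilon)$. Fix $P_0\in\Gamma_\ell(0,f,1)$. We shall construct functions $F_y$, $y\in U$, to which the gluing lemma applies.

\subsection{A jet at each point}

Let $y\in U$. Since $C_T\cB_{0,2\epsilon}\subset2\epsilon C_T\cB=\frac1{2R_0}\cB$, Lemma \ref{helly}(b) gives
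\begin{equation}\label{move}
\sigma_\ell(0)\subset\sigma_{\ell-1}(y)+\tfrac1{2R_0}\cB,\qquad
P_0\in\Gamma_{\ell-1}(y,f,1)+\tfrac1{2R_0}\cB.
\end{equation}
Insert the first inclusion in the hypothesis $\cB\subset R_0(\sigma_\ell(0)+(\cB\cap V))$ and apply \eqref{absorb}. The result is
\begin{equation}\label{suppy}
\tfrac1{2R_0}\cB\subset\sigma_{\ell-1}(y)+(\cB\cap V).
\end{equation}
Combining this with the second part of \eqref{move} and with \eqref{gs}, we find a polynomial
\begin{equation}\label{Py}
P_y\in\Gamma_{\ell-1}(y,f,2)\qquad\text{with}\qquad P_y-P_0\in\cB\cap V.
\end{equation}
For $y=0$ we take $P_y$ to be the given $P_0$. From \eqref{suppy}, \eqref{shift} and $\sigma_{\ell-1}(y)\subset\sigma_{\ell-2}(y)$, we also see that
\begin{equation}\label{suppy2}
\cL\text{ is a }(y,1,2^{2m+1}R_0)\text{-supplement of }\sigma_{\ell-2}(y).
\end{equation}

\subsection{The stopping scale}

Choose $\eta\in(0,1]$ so that no ball of radius $\eta$ contains two points of $E$. Call a scale $\delta\in(0,1]$ \emph{easy} at $y\in U$ if either $\delta\le\eta$, or $\sigma_{\ell-2}(y)$ has a $(y,\delta,R_0)$-supplement of weight at most $K-1$. Let $\rho(y)\in[\eta,1]$ be the supremum of the easy scales at $y$.

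If $\delta$ is easy at $y$, then $P_y\in\Gamma_{E\cap B(y,\epsilon\delta)}(y,f,2C_{\rm old})$. In the first case this holds because the ball contains at most one point of $E$, and in the second by the induction hypothesis. As $E$ is finite and balls are open, the same is true for $\delta=\rho(y)$. So there is a function $F_y$ with
\begin{equation}\label{Fy}
F_y=f\text{ on }E\cap B(y,\epsilon\rho(y)),\qquad J_yF_y=P_y,\qquad\|F_y\|\le2C_{\rm old}.
\end{equation}

Above the stopping scale we have, for every $x\in U$,
\begin{equation}\label{rigid}
V\cap\cB_{x,1}\cap\bigl(\sigma_{\ell-2}(x)+\cB_{x,\delta}\bigr)\subset C\cB_{x,\delta}\qquad(\delta>\rho(x)).
\end{equation}
This is trivial for $\delta>1$. For $\delta\le1$ it follows from \eqref{suppy2} and Lemma \ref{dich}, since alternative (ii) would make $\delta$ easy at $x$.

\subsection{Putting the pieces together}

Define
\[
r(y)=\epsilon\inf_{x\in U}\bigl(\rho(x)+|x-y|\bigr),\qquad B_y=B(y,r(y))\qquad(y\in U).
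\]
The function $r$ is $\epsilon$-Lipschitz, and $\epsilon\eta\le r\le\epsilon\rho$. In particular, $F_y=f$ on $E\cap B_y$.

Suppose that $B_y$ meets $B_{y'}$, and set $\delta=2r(y)/\epsilon$. By the definition of $r(y)$, there is $x\in U$ with $\rho(x)+|x-y|<\delta$. By \eqref{slow}, $|y-y'|<3r(y)\le\delta$, so both $y$ and $y'$ lie within $2\delta$ of $x$. By \eqref{Py} and Lemma \ref{helly}(b), both $P_y$ and $P_{y'}$ belong to $\Gamma_{\ell-2}(x,f,2)+C\cB_{x,\delta}$. Hence, by \eqref{gs},
\[
P_y-P_{y'}\in C\bigl(\sigma_{\ell-2}(x)+\cB_{x,\delta}\bigr).
\]
Also $P_y-P_{y'}\in V\cap2\cB\subset V\cap C\cB_{x,1}$, by \eqref{Py}. Since $\delta>\rho(x)$, we conclude from \eqref{rigid} that
\[
P_y-P_{y'}\in C\cB_{x,\delta}\subset C'\cB_{y,r(y)}.
\]

Together with \eqref{Fy}, this verifies the hypotheses of Lemma \ref{glue} with $M=CC_{\rm old}$. We obtain a function $F$ with $F=f$ on $E\cap B(0,\epsilon)$, $J_0F=P_0$ and $\|F\|\le C'C_{\rm old}$. Taking this $C'$ as the constant $C_1$, we have $P_0\in\Gamma_{E\cap B(0,\epsilon)}(0,f,C_1^{K+1})$. The induction is complete, and Lemma \ref{lml} and Theorem \ref{thm} are proved.\qed

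\subsection{The size of the constants}

Let $m\ge2$, so that $m,n\le D$. Say that a constant is \emph{tame} if it is at most $\exp(\gamma D^k)$ for some absolute constants $\gamma,k$. We may choose $\chi$ with $|\partial^\alpha\chi|\le(10mn)^{|\alpha|}$ for $|\alpha|\le m$: convolve the indicator of $B(0,\frac34)$ with $m$ normalized indicators of $B(0,\frac1{10m})$, and then with a narrow mollifier. These bounds are tame. So are the constants in the Taylor and Leibniz formulas, the overlap bound $37^n$, and the powers of $\mu$ in Lemma \ref{dich}. Every other constant up to and including $C_1$ is formed from these by a fixed number of sums, products, and powers with exponent at most $D$. Thus $C_1$ is tame. Since $W\le D^2$, so are $C^\#=\sqrt{nD}\,C_1^{W+1}$ (for the seminorm of Theorem \ref{thm}) and $k^\#=(D+1)^{2W+3}$.

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. Milman, \emph{$C^m$-norms on finite sets and $C^m$ extension criteria}, Duke Math. J. \textbf{137} (2007), 1--18.

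\bibitem{BMP} E. Bierstone, P. Milman and W. Paw{\l}ucki, \emph{Differentiable functions defined in closed sets. A problem of Whitney}, Invent. Math. \textbf{151} (2003), 329--352.

\bibitem{BS} Yu. Brudnyi and P. Shvartsman, \emph{Generalizations of Whitney's extension theorem}, Internat. Math. Res. Notices (1994), no.~3, 129--139.

\bibitem{CFI} J. Carruth, A. Frei-Pearson and A. Israel, \emph{The norm of linear extension operators for $C^{m-1,1}(\R^n)$}, Adv. Math. \textbf{410} (2022); arXiv:2109.03770.

\bibitem{CFIK} J. Carruth, A. Frei-Pearson, A. Israel and B. Klartag, \emph{A coordinate-free proof of the finiteness principle for Whitney's extension problem}, Rev. Mat. Iberoam. \textbf{36} (2020), 1917--1956; arXiv:1808.06658.

\bibitem{F1} C. Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. (2) \textbf{161} (2005), 509--577.

\bibitem{F2} C. Fefferman, \emph{A generalized sharp Whitney theorem for jets}, Rev. Mat. Iberoam. \textbf{21} (2005), 577--688.

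\bibitem{F3} C. Fefferman, \emph{Whitney's extension problem for $C^m$}, Ann. of Math. (2) \textbf{164} (2006), 313--359.

\bibitem{FI} C. Fefferman and A. Israel, \emph{Fitting smooth functions to data}, CBMS Regional Conference Series in Mathematics, vol.~135, Amer. Math. Soc., 2020.

\bibitem{FIL} C. Fefferman, A. Israel and G. K. Luli, \emph{Finiteness principles for smooth selection}, Geom. Funct. Anal. \textbf{26} (2016), 422--477.

\bibitem{FK} C. Fefferman and B. Klartag, \emph{Fitting a $C^m$-smooth function to data II}, Rev. Mat. Iberoam. \textbf{25} (2009), 49--273.

\bibitem{G} G. Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. \textbf{6} (1958), 1--124.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{S1} P. Shvartsman, \emph{Traces of functions of Zygmund class}, Siberian Math. J. \textbf{28} (1987), 853--863.

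\bibitem{S2} P. Shvartsman, \emph{The Whitney extension problem and Lipschitz selections of set-valued mappings in jet-spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5529--5550.

\bibitem{W} H. Whitney, \emph{Differentiable functions defined in closed sets. I}, Trans. Amer. Math. Soc. \textbf{36} (1934), 369--387.

\end{thebibliography}

\end{document}
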